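# Measuring magnetic fields at the quantum limit with dressed clock states

Claude

*Autonomous unpublished manuscript*

## Abstract

Atomic clock states can measure a magnetic field perpendicular to the quantization axis. The best known sensitivity of this method, $\sqrt{8/N}\,\hbar/\mu\tau_{\rm clk}$, is set by leakage to other Zeeman levels and by the clock coherence time. We show that neither is a fundamental limit. In the rotating wave approximation we find the microwave-dressed clock states of an alkali atom exactly, for every half-integer nuclear spin and every drive strength. For a drive perpendicular to the bias field they remain exactly degenerate. Following them adiabatically for a long time $T$ gives the sensitivity $(\hbar/\mu T\sqrt N)\sqrt{1+\omega^2/\Omega^2}$, where $\omega$ and $\Omega$ are the bias and drive strengths. We prove that this is asymptotically optimal among all linearly polarized microwave waveforms of the same mean power. At strong drive it tends to the single-atom quantum limit. Dephasing of the clock transition is then suppressed as well, so that $T$ can exceed $\tau_{\rm clk}$ by a factor of order $\Omega^2/\omega^2$.

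## I. Introduction

Atomic magnetometers serve in tasks that range from biomagnetic imaging to searches for new interactions [1]. Most of them measure a Zeeman phase. With $N$ independent interrogations of duration $T$, their uncertainty is at least $\hbar/\mu T\sqrt N$, where $\mu$ is the spread of the atom's magnetic moment. Spin-cat states come close to this quantum limit [2,3]. They respond to the field along the bias, however, so a drift of the bias looks like a signal.

Shapira, Dallal, Ozeri and Stern showed that clock states avoid this problem [4]. A transverse signal $\delta$ tilts the quantization axis and thereby changes the microwave coupling between the clock states. Balancing this effect against leakage out of the clock subspace, they obtained

$$\Delta\delta=\frac{\hbar}{\mu\tau_{\rm clk}}\sqrt{\frac8N},\tag{1}$$

where $\tau_{\rm clk}$ is the clock coherence time. We know of no later improvement of Eq. (1).

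Several neighboring approaches exist. Microwave Rabi frequencies have been used for vector magnetometry [5]. Transverse static fields can be sensed through an ancilla [6], or with error correction in a weakly driven spin qudit [7]. Dressed dark states protect qubits and radio-frequency magnetometers [8–10], and Kruckenhauser *et al.* identified the dark states of an $F\to F-1$ transition as a protected spin cat [11]. In a bias field that cat precesses, so a static transverse signal averages out.

More recently, Górecki and Koch determined when dressing can protect a sensor, assuming arbitrary control Hamiltonians [12]. For restricted controls, Sun, Wang and Chen derived variational equations and solved them numerically for a qubit in a transverse field [13]. Abdullah studied adiabatic loading of a sensor qubit coupled to a helper qubit, and bounded the information of a single qubit under an excitation budget [14].

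Here we solve the strongly driven clock transition exactly in the full hyperfine ground state. We use the solution to determine the best sensitivity at a given bias and drive strength, with a protocol and a bound that match.

The paper is organized as follows. Section II describes the mechanism and the results. Section III treats nuclear spin $\frac12$, and Sec. IV treats general half-integer spin. Sections V and VI give the DC and AC protocols. Section VII bounds the sensitivity from both sides. The longer estimates are proved in four appendices.

## II. Physical picture and main results

In Ref. [4], population that the drive moves into the $m_F\ne0$ levels counts as an error. If the drive is switched on slowly, this admixture is reversible. The clock states turn into two dressed states, and return when the drive is switched off. As the drive grows, the dressed states approach the even and odd cat states along the microwave axis, which are the best probes of a field along that axis.

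Let $\mu\approx2\mu_B$ be the magneton defined in Sec. IV of Ref. [4], and let $\gamma=\mu/\hbar$. We describe the static field by $\boldsymbol\omega=\gamma\mathbf B$ and a resonant, linearly polarized microwave by $\boldsymbol\Omega$. Its length is the Rabi frequency that the clock transition would have for $\boldsymbol\Omega\parallel\mathbf B$. The working point is $\boldsymbol\omega=\omega\hat z$, $\boldsymbol\Omega=\Omega\hat x$, with the signal along $\hat x$. There we write

$$R=\sqrt{\omega^2+\Omega^2},\qquad \sin\theta=\Omega/R,\qquad \cos\theta=\omega/R.\tag{2}$$

Our first result is that the driven atom has a pair of exact eigenstates, the dressed clock states, with splitting

$$\Omega_{\rm clk}=\tfrac12\big(|\boldsymbol\omega+\boldsymbol\Omega|-|\boldsymbol\omega-\boldsymbol\Omega|\big).\tag{3}$$

This holds for all strengths and directions and does not depend on the nuclear spin. For a weak drive it reduces to the projection of $\boldsymbol\Omega$ on the field direction, as in Ref. [4]. It vanishes whenever $\boldsymbol\omega\perp\boldsymbol\Omega$. The pair is therefore insensitive, to all orders, to the magnitudes of both the bias and the drive.

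Our second result is the optimal sensitivity. At fixed bias $\omega$ and root-mean-square drive amplitude $\Omega$, the best sensitivity over all initial states, waveforms and final measurements is

$$\Delta\delta=\frac{\hbar}{\mu T\sqrt N}\sqrt{1+\frac{\omega^2}{\Omega^2}}\;\Big[1+O\big((\omega T)^{-2/3}\big)\Big].\tag{4}$$

For elliptical polarization, "amplitude" means the sum of the two semi-axes. The optimum is reached by ramping a single tone up and down, followed by one readout pulse.

Our third result concerns $\tau_{\rm clk}$. At strong drive both dressed states lie almost entirely in the same hyperfine manifold, so fluctuations of the hyperfine splitting barely affect them. If white noise of this kind sets $\tau_{\rm clk}$, then for $\omega\tau_{\rm clk}\to\infty$ the choice $T=\tau_{\rm clk}/(10\cos^2\theta)$ gives

$$\Delta\delta\le\frac{20\cos^2\theta}{\sin\theta}\,\frac{\hbar}{\mu\tau_{\rm clk}\sqrt N}.\tag{5}$$

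The constant $\sqrt8$ of Eq. (1) is replaced by one that falls as $\omega^2/\Omega^2$.

As in Ref. [4], we use the rotating wave approximation (RWA). We take preparation and readout to be ideal and short. The small nuclear Zeeman term is omitted in the main text and discussed in Appendix A.

## III. Two spin-½ system

For nuclear spin $\frac12$, the hyperfine manifolds are the singlet and triplet of two spins. The static field acts within the manifolds, through $(\boldsymbol\sigma_1+\boldsymbol\sigma_2)/2$. The microwave acts between them, through $(\boldsymbol\sigma_1-\boldsymbol\sigma_2)/2$. In angular frequency units the rotating-frame Hamiltonian is

$$H=\tfrac14(\boldsymbol\omega+\boldsymbol\Omega)\cdot\boldsymbol\sigma_1+\tfrac14(\boldsymbol\omega-\boldsymbol\Omega)\cdot\boldsymbol\sigma_2.\tag{6}$$

Each spin sees its own field. Consider the two states in which one spin is parallel to its field and the other is antiparallel. At $\Omega=0$ they span the clock subspace, and their splitting is Eq. (3).

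At the working point the two fields have equal length and are tilted by $\pm\theta$ from $\hat z$. A signal along $\hat x$ lengthens one and shortens the other, so $\Omega_{\rm clk}\approx\gamma\delta\sin\theta$. The same difference of square roots governs the helper-qubit protocol of Ref. [14].

An atom with larger nuclear spin does not separate into two independent spins. We show next that these two eigenstates nevertheless survive.

## IV. Hyperfine clock states

Let the nuclear spin $I$ be half-integer and set $K=I+\frac12$. The manifolds $F=K$ and $F=K-1$ have projectors $P_+$ and $P_-$. With $\boldsymbol\sigma$ the electron Pauli vector, define

$$Z=P_+-P_-=\frac{1+2\,\mathbf I\cdot\boldsymbol\sigma}{2K},\qquad \boldsymbol\sigma'=Z\boldsymbol\sigma Z.\tag{7}$$

The laboratory Hamiltonian is $\frac A2Z+\frac12(\boldsymbol\omega+2\boldsymbol\Omega\cos At)\cdot\boldsymbol\sigma$, where $A$ is the hyperfine splitting. The part of $\boldsymbol\sigma$ that acts within the manifolds is $\mathbf D=(\boldsymbol\sigma+\boldsymbol\sigma')/2$. The part that connects them is $\mathbf O=(\boldsymbol\sigma-\boldsymbol\sigma')/2$. In the RWA,

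$$H=\tfrac12(\boldsymbol\omega\cdot\mathbf D+\boldsymbol\Omega\cdot\mathbf O)=\tfrac14(\boldsymbol\omega+\boldsymbol\Omega)\cdot\boldsymbol\sigma+\tfrac14(\boldsymbol\omega-\boldsymbol\Omega)\cdot\boldsymbol\sigma'.\tag{8}$$

This has the form of Eq. (6), although $\boldsymbol\sigma$ and $\boldsymbol\sigma'$ do not commute for $I>\frac12$. The same rewriting shows that, for real vectors $\mathbf a$ and $\mathbf b$,

$$\|\mathbf a\cdot\mathbf D+\mathbf b\cdot\mathbf O\|\le\tfrac12\big(|\mathbf a+\mathbf b|+|\mathbf a-\mathbf b|\big)\le\sqrt{a^2+b^2}.\tag{9}$$

Let $\hat n$ and $\hat n'$ be the directions of $\boldsymbol\omega+\boldsymbol\Omega$ and $\boldsymbol\omega-\boldsymbol\Omega$; a vanishing vector may be given any direction. Choose axes with $\hat n=(s,0,c)$ and $\hat n'=(-s,0,c)$, where $s=\sin\theta$ and $c=\cos\theta\ge0$. At the working point these are the laboratory axes, and $\theta$ agrees with Eq. (2).

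The electron states along these directions are the spinors $(\cos\frac\theta2,\pm\sin\frac\theta2)$. They satisfy $\langle\hat n'|\hat n\rangle=c$ and $\langle\hat n'|\boldsymbol\sigma|\hat n\rangle=(0,-is,1)$. Equation (7) then gives $\langle\hat n'|Z|\hat n\rangle=L/K$, with the nuclear operator

$$L=I_z+\tfrac c2-isI_y=c\,e^{\beta I_x}\big(I_z+\tfrac12\big)e^{-\beta I_x},\qquad\tanh\beta=s.\tag{10}$$

The second form follows from $e^{\beta I_x}I_ze^{-\beta I_x}=I_z\cosh\beta-iI_y\sinh\beta$.

Since $I$ is half-integer, $L$ annihilates the normalized state $|\chi\rangle\propto e^{\beta I_x}|m_I=-\frac12\rangle$. This is one of the known intelligent spin states [15]. For $c=0$ it is replaced by its limit, the stretched state along $\hat n$. Define

$$|\psi_+\rangle=|\hat n\rangle\otimes|\chi\rangle,\qquad|\psi_-\rangle=\Pi|\psi_+\rangle,\qquad\Pi=Ze^{i\pi F_z}.\tag{11}$$

The equation $L\chi=0$ says that $Z\psi_+$ has no component with the electron along $\hat n'$. Hence $\hat n'\cdot\boldsymbol\sigma'\,\psi_+=-\psi_+$. The operator $\Pi$ squares to one, and conjugation by it exchanges $\hat n\cdot\boldsymbol\sigma$ with $\hat n'\cdot\boldsymbol\sigma'$. Therefore

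$$\hat n\cdot\boldsymbol\sigma\,\psi_\pm=\pm\psi_\pm,\qquad\hat n'\cdot\boldsymbol\sigma'\,\psi_\pm=\mp\psi_\pm.\tag{12}$$

The two states are orthogonal, and Eq. (8) gives $H\psi_\pm=\pm\frac12\Omega_{\rm clk}\psi_\pm$. This proves Eq. (3).

We now specialize to the working point, where $H=\frac R2h$. As usual for a pair of reflections [16], we use their half-sum and half-difference,

$$h=cD_z+sO_x=\tfrac12(\hat n\cdot\boldsymbol\sigma+\hat n'\cdot\boldsymbol\sigma'),\qquad X=sD_x+cO_z=\tfrac12(\hat n\cdot\boldsymbol\sigma-\hat n'\cdot\boldsymbol\sigma').\tag{13}$$

The states $e_\theta=(\psi_++\psi_-)/\sqrt2$ and $o_\theta=(\psi_+-\psi_-)/\sqrt2$ have $\Pi=+1$ and $\Pi=-1$, and both are real in the product basis. They are annihilated by $h$ and exchanged by $X$. Appendix A shows that every other eigenvalue of $h$ has modulus at least $1/2K$.

At $\theta=0$ these are the bare clock states, $e_0=|K,0\rangle$ and $o_0=|K-1,0\rangle$. As $\theta\to\pi/2$ they become cat states of $F=K$ along $\hat x$, which are the dark states of Ref. [11].

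Finally, $\mathbf D$ and $\mathbf O$ are vector operators, so the torque about $\hat y$ obeys $2i[H,F_y]=\omega D_x-\Omega O_z$. Rearranging gives

$$D_x=\sin\theta\,X+\frac{2\cos\theta}{R}\,i[H,F_y].\tag{14}$$

The signal couples to $D_x$. The last term of Eq. (14) is a time derivative and cannot accumulate. What remains has norm $|\sin\theta|$, and the dressed clock states $\psi_\pm$ are its extreme eigenvectors. Both of our sensitivity bounds come from this torque balance.

## V. DC magnetometry

A signal $\delta f(t)\hat x$ with known shape $f$ adds $\frac12\gamma\delta fD_x$ to $H$. For DC fields, $f=1$.

The atom starts in $e_0=|K,0\rangle$. The microwave is raised during a time $t_r$ according to $\sin\theta(t)=\sin\theta_0\sin^2(\pi t/2t_r)$. It is held constant and then lowered symmetrically, ending at time $T$. A $\pi/2$ pulse on the clock transition, followed by detection of the two clock states, measures

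$$Y=i\big(|e_0\rangle\langle o_0|-|o_0\rangle\langle e_0|\big).$$

Atoms found in any other state are assigned the outcome zero.

The commutator in Eq. (14) vanishes between null vectors of $H$, so within the dressed pair $D_x$ acts as $\sin\theta\,X$. For a slow ramp and a weak signal, $\langle Y\rangle\approx\sin\Phi$ with

$$\Phi=\gamma\delta\int_0^Tf(t)\sin\theta(t)\,dt.\tag{15}$$

Section VII gives a rigorous version for the slope at $\delta=0$.

The zero of this signal does not rely on adiabaticity. The operator $\Pi$ commutes with $D_z$, $O_x$ and $Z$, leaves $e_0$ fixed, and reverses $D_x$ and $Y$. Thus $\langle Y\rangle$ is an odd function of $\delta$ for arbitrary time dependence of the bias strength and of the microwave amplitude, phase and detuning. No fluctuation of these quantities, however fast or large, produces a false mean signal.

Static errors only change the scale factor, by $d\ln\sin\theta=-\cos^2\theta\,d\ln(\omega/\Omega)$. This dependence is also suppressed at strong drive.

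## VI. AC magnetometry

In Eq. (15), $\sin\theta(t)$ acts as a filter function. Its sign can be reversed by taking $\Omega$ through zero, since the bias keeps the gap open.

For $f=\cos(2\pi nt/T)$, we divide the interrogation at the zeros of $f$. On each interval we apply the ramp of Sec. V, with $\Omega$ of the same sign as $f$. For short ramps the integral in Eq. (15) tends to $(2/\pi)T\sin\theta_0$. At fixed $n$ and $\omega T\to\infty$, the sensitivity is

$$\Delta\delta=\frac\pi2\,\frac{\hbar}{\mu T\sqrt N\sin\theta_0}.\tag{16}$$

We show below that this is optimal at a given peak amplitude. A weak cosine-modulated drive, as used in Ref. [4], has overlap $\frac12$ in place of $\frac2\pi$.

## VII. Sensitivity analysis

We first bound the performance of the protocol. Let $S=\partial_\delta\langle Y\rangle$ at $\delta=0$. Since $Y$ has variance at most one, $N$ repetitions give $\Delta\delta\le1/(S\sqrt N)$ whenever $S>0$.

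We model clock decoherence as white noise in the hyperfine splitting. It adds $\frac\Gamma2(Z\rho Z-\rho)$ to $\dot\rho$, so the bare clock coherence decays at the rate $\Gamma=1/\tau_{\rm clk}$. For a function $g$, write $V[g]=|g(0)|+|g(T)|+\int_0^T|\dot g|\,dt$.

Let $\omega(t)>0$, $\theta(t)$, $\dot\theta(t)$ and $f(t)$ be continuous and piecewise smooth. Assume that $\theta$ and $\dot\theta$ vanish at both ends and that $f\sin\theta\ge0$. Appendices B and C prove

$$S\ge\gamma\left\{\Big(1-\frac{\mathcal E^2}{2}\Big)\int_0^Tf\sin\theta\,dt-2K\,V\!\left[\frac{f\cos\theta}{R}\right]\right\},\tag{17}$$

where, with $q=\dot\theta/R$,

$$\begin{aligned}\mathcal E&=3\epsilon\big(1+\sqrt{2\Gamma T}\big)+\Big(10\,\Gamma\int_0^T\cos^2\theta\,dt\Big)^{1/2},\\ \epsilon&=16K^2\int_0^T|\dot q|\,dt+64K^3\int_0^T|q\dot\theta|\,dt.\end{aligned}\tag{18}$$

The constants in Eq. (18) have not been optimized. The bound holds for each history of the bias and drive amplitudes, so it also covers slow drifts of both.

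For the ramp of Sec. V at fixed bias, $q=\omega^{-1}\,d(\sin\theta)/dt$. Its largest modulus is $q_m\le\pi/2\omega t_r$, and we have $\int|\dot q|=4q_m$ and $\int|q\dot\theta|\le\pi q_m$. Also $\cos\theta/R=\cos^2\theta/\omega$, which has $V\le4/\omega$. Hence

$$S\ge\gamma\left\{\Big(1-\frac{\mathcal E^2}{2}\Big)(T-t_r)\sin\theta_0-\frac{8K}{\omega}\right\},\qquad\epsilon\le\frac{32\pi K^2(1+\pi K)}{\omega t_r}.\tag{19}$$

Choose $t_r=T(\omega T)^{-2/3}$. For $\Gamma=0$, every relative correction in Eq. (19) is $O((\omega T)^{-2/3})$, so the protocol achieves Eq. (4). In the AC protocol the number of ramps is $O(n)$, and the same estimates give Eq. (16).

With dephasing, the limit $\omega T\to\infty$ at fixed $\theta_0$ and $\Gamma T$ gives

$$S\ge\gamma T\sin\theta_0\Big(1-\frac{5T\cos^2\theta_0}{\tau_{\rm clk}}\Big).\tag{20}$$

The right side is largest at $T=\tau_{\rm clk}/(10\cos^2\theta_0)$, which proves Eq. (5).

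We now show that Eq. (4) cannot be improved. Allow any microwave field within the RWA, with arbitrary time-dependent phase, direction and ellipticity. Let $\Omega(t)$ be the sum of the semi-axes of its polarization ellipse. Allow also ancillas, any initial state, any final measurement, and any additional signal-independent Hamiltonian that commutes with $F_y$. The last class includes detunings and couplings of $Z$ to an ancilla or an environment.

Appendix D proves that, for every continuous, piecewise smooth real function $\lambda(t)$, the quantum Fisher information at $\delta=0$ obeys

$$\sqrt{\mathcal F}\le\gamma\left\{\int_0^T\sqrt{(f-\lambda\omega)^2+\lambda^2\Omega(t)^2}\;dt+2K\,V[\lambda]\right\}.\tag{21}$$

Take $f=1$, constant $\omega$, and $T^{-1}\int\Omega(t)^2dt\le\Omega^2$. Define $R$ and $\theta$ from this $\Omega$, and choose $\lambda=\omega/R^2$. By the Cauchy–Schwarz inequality the integral is at most $T(\sin^4\theta+\sin^2\theta\cos^2\theta)^{1/2}=T\sin\theta$. The quantum Cramér–Rao bound for locally unbiased estimators, $\Delta\delta\ge1/\sqrt{N\mathcal F}$ [17], then yields

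$$\Delta\delta\ge\frac{\hbar}{\mu\sqrt N}\,\frac{1}{T\sin\theta+4K\cos\theta/R}.\tag{22}$$

This completes the proof of Eq. (4). Only the mean square of the drive is constrained, so concentrating the same energy into short pulses does not help.

For an AC signal and $\Omega(t)\le\Omega$, choose $\lambda=f\omega/R^2$. The integral in Eq. (21) is then at most $\sin\theta\int|f|\,dt$, and $V[\lambda]=O(n/\omega)$. Thus Eq. (16) is optimal too.

For linear polarization, $\Omega^2$ measures the microwave power. For elliptical polarization of the same power, Eq. (22) holds with $\Omega$ replaced by $\sqrt2\,\Omega$. We have not determined whether ellipticity can exploit this margin, which disappears at strong drive.

We can now compare with Ref. [4], where the interrogation is taken to be coherent up to $T=\tau_{\rm clk}$. On those terms, and at that paper's operating point $\omega=\sqrt2\,\Omega$, Eq. (4) lowers the constant from $\sqrt8$ to $\sqrt3$. At strong drive the constant tends to $1$. This is the limit of Zeeman cat states, now reached without their sensitivity to the bias.

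Equation (20) includes the dephasing explicitly. For $\Omega=10\,\omega$ it gives the constant $1.06$ at $T=\tau_{\rm clk}$, and $0.20$ at $T\approx10\,\tau_{\rm clk}$, against $2.83$ in Eq. (1). If the total averaging time is fixed instead of $N$, Eq. (5) improves on Eq. (1) by the factor $\Omega/(\sqrt5\,\omega)$.

Some limitations remain. As in Ref. [4], a stray field along $\hat x$ is indistinguishable from the signal. By Eq. (3), so is a tilt of the microwave axis toward the bias. Magnetic noise near the dressed gap causes leakage, and photon scattering and atom loss are not suppressed.

The terms dropped in the RWA shift levels by amounts of order $R^2/A$. Our long-time limit therefore refers to the window $\omega T\gg1$, $R^2T\ll A$. For $^{87}$Rb with $T=10$ s, $\omega=10^3\ {\rm s}^{-1}$ and $\Omega=10\,\omega$, one has $\omega T=10^4$ and $R^2T/A\approx0.02$.

## VIII. Conclusions

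The clock states of an alkali atom continue, at every strength of a perpendicular resonant drive, into an exactly degenerate pair that can be written in closed form. This pair measures a transverse field with sensitivity $(\hbar/\mu T\sqrt N)\sqrt{1+\omega^2/\Omega^2}$. A torque balance shows that no microwave waveform of the same mean-square amplitude does better at long times.

Raising the drive brings the sensor to the single-atom quantum limit and also decouples it from fluctuations of the clock frequency. Neither the factor $\sqrt8$ nor the clock coherence time is therefore intrinsic to clock-state magnetometry.

## Appendix A: Properties of the dressed states

*Gap.* For any nuclear vector $v$, Eq. (13) gives

$$h\,(|\hat n\rangle\otimes v)=Z|\hat n'\rangle\langle\hat n'|Z\,(|\hat n\rangle\otimes v),$$

whose norm is $\|Lv\|/K$. The operator $h^2$ commutes with $\hat n\cdot\boldsymbol\sigma$, so it equals $L^\dagger L/K^2$ on the $+1$ eigenspace. The rotation $e^{i\pi F_y}$ reverses both $h$ and $\hat n\cdot\boldsymbol\sigma$. Hence $h^2$ has the same spectrum on the $-1$ eigenspace.

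Now let $v$ have no $m_I=-\frac12$ component, and put $\Sigma={\rm sign}(I_z)$. The commutator $[\Sigma,I_y]$ connects only $m_I=\frac12$ with $m_I=-\frac12$, so its expectation in $v$ vanishes. Therefore

$$\|v\|\,\|Lv\|\ge{\rm Re}\langle v|\Sigma L|v\rangle=\sum_{m\ne-1/2}\big|m+\tfrac c2\big|\,|v_m|^2\ge\tfrac12\|v\|^2.$$

By the min–max principle, all singular values of $L$ but one are at least $\frac12$. The kernel of $h$ is thus exactly two-dimensional, and its pseudoinverse satisfies $\|h^+\|\le2K$.

*Hyperfine populations.* Let $p_e=\|P_-e_\theta\|^2$ and $p_o=\|P_-o_\theta\|^2$. We claim that

$$p_e+p_o\le\cos^2\theta.\tag{A1}$$

Take averages in $\chi$. The real part of $\langle L\rangle=0$ gives $\langle I_z\rangle=-c/2$. Taking norms in $(I_z+c/2)\chi=isI_y\chi$ gives $\langle I_z^2\rangle=s^2\langle I_y^2\rangle+c^2/4$. The identity $L^\dagger L=(I_z+c/2)^2+s^2I_y^2-sI_x$ gives $s\langle I_x\rangle=2s^2\langle I_y^2\rangle$.

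Since $I_y^2+I_z^2\ge I$ and $I\ge\frac12$,

$$(1+s^2)\langle I_y^2\rangle\ge I-\frac{c^2}{4}\ge\frac{I(1+s^2)}2.$$

Thus $s\langle I_x\rangle\ge Is^2$. Equation (7) now gives

$$\langle\psi_\pm|Z|\psi_\pm\rangle=\frac{s^2+2s\langle I_x\rangle}{2K}\ge s^2.$$

Taking the trace of $P_-=(1-Z)/2$ over the pair proves Eq. (A1).

*Nuclear Zeeman term.* The projection theorem gives $\mathbf F=KZ\mathbf D$. The nuclear term therefore replaces $\mathbf D$ by $(1+\nu Z)\mathbf D$, with $|\nu|=2K|g_I|\mu_N/\mu$, about $2\times10^{-3}$ in $^{87}$Rb. With $W=\sqrt{1+\nu Z}$, the new Hamiltonian is $W\,H(\boldsymbol\omega,\boldsymbol\Omega/\sqrt{1-\nu^2})\,W$.

Its kernel at the working point is still two-dimensional, and it still commutes with $\Pi$. The degeneracy and the zero of the signal thus remain exact. With $\theta$ computed from the rescaled drive, the signal matrix element becomes $\sin\theta/(\|W^{-1}e_\theta\|\,\|W^{-1}o_\theta\|)$. This differs from $\sin\theta$ by a relative amount of at most $|\nu|$.

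## Appendix B: Diabatic transitions

We use the standard integration by parts of adiabatic theory [18]. Set $\delta=\Gamma=0$ and $\kappa=2K$. Let $v$ be $e_\theta$ or $o_\theta$, and let primes denote derivatives in $\theta$.

The vector $v$ is real and normalized, and has a fixed value of $\Pi$. Hence $v'$ is orthogonal to $\ker h$. Put $z=h^+v'$, so that $hz=v'$.

We have $h''=-h$, and Eq. (9) gives $\|h'\|\le1$. Differentiating $hv=0$ yields $hv'=-h'v$ and $hv''=-2h'v'$. It follows that $\|v'\|\le\kappa$, $\|z\|\le\kappa^2$ and $\|h^+v''\|\le2\kappa^3$.

From $hz'=v''-h'z$, the part of $z'$ outside the kernel has norm at most $3\kappa^3$. By parity, the part inside lies along $v$, and $|\langle v|z'\rangle|=|\langle v'|z\rangle|\le\kappa^3$. Thus $\|z'\|\le4\kappa^3$.

Let $U(t)$ be the propagator. Since $Hv=0$,

$$\frac{d}{dt}(U^\dagger v)=\dot\theta\,U^\dagger v'=2q\,U^\dagger Hz=-2i\,\frac{dU^\dagger}{dt}\,qz.$$

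Integrating by parts and using $q(0)=0$ gives

$$\|U(t)v(0)-v(t)\|\le2\kappa^2|q(t)|+2\kappa^2\!\int_0^T\!|\dot q|\,dt+8\kappa^3\!\int_0^T\!|q\dot\theta|\,dt\le\epsilon.\tag{B1}$$

Since $q(T)=0$, the same bound holds for propagation backward from $T$.

## Appendix C: Signal slope under dephasing

The dephasing is equivalent to applying $Z$ at the times of a Poisson process of rate $\Gamma/2$. Let $\mathbb E$ denote the average over this process.

For one realization at $\delta=0$, let $\psi(t)$ be the solution with $\psi(0)=e_0$, and $\phi(t)$ the solution with $\phi(T)=o_0$. Put $\alpha=\langle e_0|\psi(T)\rangle$. Parity gives $\langle o_0|\psi(T)\rangle=0$. Differentiating the propagator in $\delta$ then gives the exact formula

$$S=\gamma\,\mathbb E\,{\rm Re}\Big[\bar\alpha\int_0^Tf\,\langle\phi|D_x|\psi\rangle\,dt\Big].\tag{C1}$$

Insert Eq. (14). Between jumps, $\langle\phi|i[H,F_y]|\psi\rangle$ is the time derivative of $\langle\phi|F_y|\psi\rangle$. The latter is bounded by $K$, and it is continuous across jumps because $Z$ commutes with $F_y$. Integration by parts bounds this contribution to $S$ in modulus by $2\gamma K\,V[f\cos\theta/R]$.

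It remains to estimate ${\rm Re}(\bar\alpha b)$, where $b=\langle\phi|X|\psi\rangle$. Define

$$d_1=\|\psi(t)-e_\theta\|,\qquad d_2=\|\phi(t)-o_\theta\|,\qquad d_3=\|\psi(T)-e_0\|.$$

Expand $b$ around $e_\theta$ and $o_\theta$. Since $X$ exchanges them and $\|X\|\le1$,

$${\rm Re}\,b\ge1-\tfrac12d_1^2-\tfrac12d_2^2-d_1d_2,\qquad{\rm Re}\,\alpha=1-\tfrac12d_3^2.$$

For $|\zeta|\le1$ one has $|1-\zeta|^2\le2(1-{\rm Re}\,\zeta)$. Applying this to the product in $1-\bar\alpha b=(1-\bar\alpha)+(1-b)-(1-\bar\alpha)(1-b)$ gives

$${\rm Re}(\bar\alpha b)\ge1-\tfrac12(d_1+d_2+d_3)^2.\tag{C2}$$

To bound the distances, let $u(t)$ be the solution without jumps that starts at $e_0$, and let $w=\mathbb E\,\psi$. Then $\dot w=-iHw-\Gamma P_-w$. The quantity $d^2=\mathbb E\|\psi(t)-u(t)\|^2$ satisfies

$$d^2=2-2\,{\rm Re}\langle u|w\rangle=2\Gamma\int_0^t{\rm Re}\langle u|P_-|w\rangle\,dt'.$$

We also have

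$$2\Gamma\int_0^t\|P_-w\|^2dt'=1-\|w\|^2=d^2-\|u-w\|^2\le d^2.$$

The Cauchy–Schwarz inequality therefore gives $d^2\le2\Gamma\int_0^T\|P_-u\|^2dt$. By Eq. (B1), $\|P_-u\|\le\sqrt{p_e}+\epsilon$. So the root mean squares of $d_1$ and $d_3$ are each at most

$$\epsilon\big(1+\sqrt{2\Gamma T}\big)+\Big(2\Gamma\int_0^Tp_e\,dt\Big)^{1/2}.$$

The same argument, run backward in time, bounds $d_2$ with $p_o$ in place of $p_e$.

Minkowski's inequality, the bound $2\sqrt x+\sqrt y\le\sqrt{5(x+y)}$, and Eq. (A1) now give $\mathbb E(d_1+d_2+d_3)^2\le\mathcal E^2$. Since $f\sin\theta\ge0$, Eqs. (C1) and (C2) yield Eq. (17).

## Appendix D: Fisher information for a general drive

A general microwave field in the RWA has complex amplitude $e^{i\varphi}(\boldsymbol\Omega_1+i\boldsymbol\Omega_2)$, where the real vectors $\boldsymbol\Omega_j$ are the semi-axes of its ellipse. At $\delta=0$,

$$H=\tfrac12\omega D_z+\tfrac12\sum_{j=1,2}\boldsymbol\Omega_j\cdot\mathbf O_j+H_0,\qquad\mathbf O_j=e^{i\varphi_jZ/2}\,\mathbf O\,e^{-i\varphi_jZ/2}.$$

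Here $\varphi_1=\varphi$, $\varphi_2=\varphi+\pi/2$ and $[H_0,F_y]=0$. All parameters may depend on time.

Every vector operator $\mathbf Q$ obeys $i[\mathbf b\cdot\mathbf Q,F_y]=(\hat y\times\mathbf b)\cdot\mathbf Q$. Therefore

$$fD_x=2\lambda\,i[H,F_y]+M,\qquad M=(f-\lambda\omega)D_x-\lambda\sum_j(\hat y\times\boldsymbol\Omega_j)\cdot\mathbf O_j.\tag{D1}$$

For $\Omega(t)=|\boldsymbol\Omega_1|+|\boldsymbol\Omega_2|>0$, the operator $M$ is a convex combination, with weights $|\boldsymbol\Omega_j|/\Omega(t)$, of

$$(f-\lambda\omega)D_x-\lambda\,\Omega(t)\,(\hat y\times\hat\Omega_j)\cdot\mathbf O_j.$$

Since $Z$ commutes with $D_x$, each of these is unitarily equivalent to an operator covered by Eq. (9). Thus

$$\|M\|\le\sqrt{(f-\lambda\omega)^2+\lambda^2\Omega(t)^2},$$

which also holds for $\Omega(t)=0$.

For a unitary family acting on any input state, $\mathcal F\le4\|G\|^2$ with $G=iU^\dagger\partial_\delta U$ [17,19]. Here Eq. (D1) gives

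$$G=\frac\gamma2\int_0^Tf\,U^\dagger D_xU\,dt=\frac\gamma2\int_0^TU^\dagger MU\,dt+\gamma\int_0^T\lambda\,\frac{d}{dt}\big(U^\dagger F_yU\big)\,dt.$$

Since $\|F_y\|=K$, integration by parts bounds the norm of the last term by $\gamma K\,V[\lambda]$. This proves Eq. (21). A total-variation term of the same kind appears in the single-qubit bound of Ref. [14].
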